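\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\hC}{\hat{\mathbb C}}
\DeclareMathOperator{\ARC}{ARC.dim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Countable cuts and conformal dimension one]{Countable cuts and Julia sets of Ahlfors-regular conformal dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that the Julia set of a hyperbolic post-critically finite rational map has Ahlfors-regular conformal dimension one exactly when the map is a crochet map. We give a short proof of both implications.

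The Julia set of a crochet map is cut into small pieces by countable sets, and this alone yields a recursive inequality that forces the combinatorial modulus to decay. For the converse, we extend an invariant graph as far as possible and apply the Hopf trace formula to a finite tree. We do not use conformal energies, finite subdivision rules, or the crochet decomposition theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hausdorff dimension of a hyperbolic Julia set changes when the map is deformed. The Ahlfors-regular conformal dimension removes this dependence by minimizing over quasi-symmetric changes of metric. For a connected Julia set it is at least one, and Park determined when equality holds.

\begin{theorem}[Park \cite{Park}]\label{thm:A}
Let $f$ be a hyperbolic post-critically finite rational map of degree at least two. Then $\ARC(\mathcal J_f)=1$ if and only if $f$ is a crochet map.
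\end{theorem}

The purpose of this article is to give a short proof. Beyond textbook material it quotes one result, the description of conformal dimension by combinatorial modulus (Theorem~\ref{thm:KK}), on which the original proof also rests through \cite{PT}. We begin with the terminology.

\subsection*{Hyperbolic post-critically finite rational maps}
The \emph{post-critical set} $P_f$ is the union of the forward orbits of the critical values of $f$. The map is \emph{post-critically finite} if $P_f$ is finite. Such a map is \emph{hyperbolic} if $P_f$ is disjoint from the Julia set $\mathcal J_f$. We fix a map with both properties and write $P=P_f$ and $J=\mathcal J_f$. Distances in $\hC$ are spherical.

\subsection*{Ahlfors-regular conformal dimension}
A metric $\theta$ on a compact metric space $(X,d)$ is \emph{quasi-symmetric} to $d$ if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
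\[
\frac{\theta(x,y)}{\theta(x,z)}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\]
for all distinct $x,y,z$. It is \emph{Ahlfors $q$-regular} if balls of radius $r\le\diam_\theta X$ have $q$-dimensional Hausdorff measure comparable to $r^q$. The infimum of the exponents $q$ of all such metrics is $\ARC(X)$.

\subsection*{Crochet maps}
A \emph{graph} is a finite, possibly disconnected, $1$-complex embedded in $\hC$; isolated points are allowed. A graph $G$ is \emph{invariant} if $f(G)\subset G$. Following Dudko, Hlushchanka and Schleicher \cite{DHS}, we call $f$ a \emph{crochet map} if some connected invariant graph $G\supset P$ satisfies $h_{top}(f|_G)=0$. In \cite{Park} the vertex set is required to be invariant too. Lemma~\ref{lem:vertices} shows that this makes no difference.

\subsection*{Countable cuts}
A compact metric space $X$ is \emph{approximately self-similar} if there is $L\ge1$ such that every rescaled ball $(B(x,r),d/r)$ with $r\le\diam X$ is $L$-bi-Lipschitz homeomorphic to an open subset of $X$. The implication that occupies most of \cite{Park} comes from the following criterion, which involves no dynamics.

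\begin{theorem}\label{thm:B}
Let $X$ be a doubling, locally connected, approximately self-similar continuum with more than one point. Suppose that for every $\delta>0$ some countable compact subset of $X$ meets all curves of diameter at least $\delta$. Then $\ARC(X)=1$.
\end{theorem}

\subsection*{Earlier work}
Park estimates the asymptotic conformal energies of D.~Thurston \cite{Thu}, which are tied to conformal dimension by Pilgrim and Thurston \cite{PT}. His upper bound requires a specially constructed invariant graph, a total preorder on its edges, and a deformation of the dual graph of a finite subdivision rule. His lower bound relies on the decomposition theorem of \cite{DHS}.

Carrasco Piaggio \cite{CP14} proved that a doubling, linearly connected continuum has conformal dimension one if every annulus can be cut by a bounded number of points; he notes a similar unpublished result of Keith and Kleiner. This condition already fails for the mating of the Rabbit and the Basilica \cite{PT}. We take from \cite{CP14} the idea of averaging weights over many concentric annuli. Logarithmic weights near cut points, combined with a recursion in the scale, also appear in the work of Carrasco and Mackay on hyperbolic groups \cite{CM}. The conclusion of Theorem~\ref{thm:B} is recorded in \cite{MNZ} for limit spaces of contracting groups of polynomial activity growth, whose tiles have countable boundary \cite{Nek23}.

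Our proof of the converse owes its outline to \cite{DHS}: one grows clusters, joins those that touch at a preperiodic point, and finds a Cantor multicurve \cite{CPT} or a carpet in what remains. Stable sets, and the subsystem that appears at the end of Section~\ref{sec:trees}, follow Cui, Gao and Zeng \cite{CGZ}. Tree maps induced by invariant curve systems go back to Shishikura \cite{Shi}; see also \cite{Pil}. The two estimates of Section~\ref{sec:chains} are counterparts of \cite[Theorems B and C]{PT}. We prove all of these steps directly.

\subsection*{Proof of ``crochet map $\Rightarrow$ ARC.dim $=1$''}
An invariant graph of zero entropy meets $J$ in a countable set, and its preimages cut $J$ into small pieces (Section~\ref{sec:graphs}). So Theorem~\ref{thm:B} applies. To prove that theorem, we surround the $i$-th cut point by $k_i$ annuli. We do not estimate the $p$-modulus of an annulus. We only bound it by the unknown $p$-modulus of the whole space at a coarser scale. Averaging gains the factor $\sum_i k_i^{1-p}$, which is as small as we wish when $p>1$ (Section~\ref{sec:modulus}).

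\subsection*{Proof of ``crochet map $\Leftarrow$ ARC.dim $=1$''}
If $\ARC(J)=1$, then H\"older's inequality shows that one can travel between any two Fatou components with $r^{-o(1)}$ jumps of size $r$ (Section~\ref{sec:chains}). If $f$ is not a crochet map, then a graph that cannot be extended further generates a disconnected invariant set that is isolated in its preimage (Section~\ref{sec:extension}). Such a set forces the number of jumps to grow like a power of $1/r$ (Section~\ref{sec:trees}). Section~\ref{sec:proof} combines these statements.

\section{Expansion and invariant graphs}\label{sec:graphs}

This section collects the standard facts that we use and translates zero entropy into countability. For (F1)--(F3), see \cite[Sections 9, 18, 19]{Mil}. Periodic objects count as preperiodic.

\begin{itemize}
\item[(F1)] $J$ is a locally connected continuum with empty interior. For every $\epsilon>0$, only finitely many Fatou components have diameter greater than $\epsilon$.
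\item[(F2)] The Fatou components $U$ have conformal coordinates $U\to\mathbb D$ in which each map $f\colon U\to f(U)$ is a power of $z$. These define \emph{centers} and \emph{internal rays}. The points of $P$ are centers, and every center eventually maps into $P$. Every preperiodic point of $\partial U$ is the landing point of a preperiodic internal ray of $U$.
\item[(F3)] For every compact $Q\subset\hC\setminus P$ there are $c>0$ and $\lambda>1$ such that $\|Df^n(z)\|\ge c\lambda^n$ whenever $f^n(z)\in Q$.
\end{itemize}

By (F3) and the Koebe distortion theorem, $J$ is approximately self-similar. We also use the following consequence of (F3).

\begin{itemize}
\item[(F4)] Given an equicontinuous family of paths $[0,1]\to\hC$ lying in a compact set disjoint from $P$, there are $A>0$ and $\lambda>1$ such that all their lifts under $f^n$ have diameter at most $A\lambda^{-n}$.
\end{itemize}

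To see this, cut each path into a bounded number of parts, each lying in a small disk away from $P$, and apply (F3) to the inverse branches on these disks.

\begin{lem}\label{lem:vertices}
Every connected invariant graph $G\supset P$ contains a connected invariant graph $G'\supset P$ with a vertex set $V$ such that $P\cup f(V)\subset V$.
\end{lem}

\begin{proof}
Include $P$ among the vertices, and repeatedly prune edges that end at a leaf outside $P$. The result $G'$ is the largest subcontinuum of $G$ in which all points outside $P$ have valence at least two. As $f$ is locally injective over $\hC\setminus P$, the continuum $f(G')$ has this property as well, so $f(G')\subset G'$. For the same reason, the union $V$ of $P$ and the branch points of $G'$ is invariant.
\end{proof}

\begin{lem}\label{lem:countable}
The map $f$ is a crochet map if and only if there is a connected invariant graph $G\supset P$ such that $G\cap J$ is countable.
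\end{lem}

\begin{proof}
All recurrent points of $f|_G$ lie in $P\cup(G\cap J)$. If this set is countable, then every ergodic measure on $G$ is carried by a cycle, and $h_{top}(f|_G)=0$ by the variational principle.

Conversely, suppose $h_{top}(f|_G)=0$. We may assume that $G$ has a vertex set $V$ as in Lemma~\ref{lem:vertices}. Then $f^{-1}(V)$ cuts $G$ into open arcs, each mapped homeomorphically onto an open edge, so $f|_G$ is a Markov map. Since its entropy is zero, distinct simple cycles of its transition graph are disjoint. Hence there are only countably many itineraries. Suppose that two points of $G\cap J$ never map into $V$ and have the same itinerary. They bound an arc that every $f^n$ maps homeomorphically onto an arc between two Julia points of one edge. These images are subpaths of finitely many paths avoiding $P$, so the two points coincide by (F4). Thus $G\cap J$ is countable.
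\end{proof}

\begin{lem}\label{lem:cuts}
Let $G\supset P$ be a connected graph and let $\delta>0$. For large $n$, the set $f^{-n}(G)$ meets every curve in $J$ of diameter at least $\delta$.
\end{lem}

\begin{proof}
The graph $G$ has finitely many complementary components $D$, all simply connected. A curve in $J$ that misses $f^{-n}(G)$ lies in $h(D\cap J)$ for some $D$ and some branch $h$ of $f^{-n}$ on $D$. A Riemann map extends continuously to $\psi\colon\overline{\mathbb D}\to\overline D$. The union of the straight segments from $0$ to the points of $\psi^{-1}(J)$ is compact and disjoint from $\psi^{-1}(P)\subset\partial\mathbb D$. Applying (F4) to the images of these segments gives $\diam h(D\cap J)\le2A\lambda^{-n}$.
\end{proof}

\section{Combinatorial modulus and countable cuts}\label{sec:modulus}

Here we prove Theorem~\ref{thm:B}. Let $X$ be a doubling, locally connected, approximately self-similar continuum with more than one point, and fix $p>1$.

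For each $n\ge0$ choose a maximal $2^{-n}$-separated subset of $X$, and let $\mathcal B_n$ be the cover by the balls of radius $2^{-n}$ about its points. A weight $\rho\colon\mathcal B_n\to[0,\infty)$ is \emph{admissible} for a curve family $\Gamma$ if $\sum_{B\cap\gamma\ne\emptyset}\rho(B)\ge1$ for every $\gamma\in\Gamma$. Put
\[
\Mod_n(\Gamma)=\min\Big\{\sum_{B\in\mathcal B_n}\rho(B)^p:\rho\text{ is admissible for }\Gamma\Big\}.
\]
Let $\Gamma_\delta$ be the family of curves of diameter at least $\delta$.

\begin{thm}[{Keith--Kleiner; Carrasco Piaggio \cite[Corollary 3.13]{CP13}}]\label{thm:KK}
If $\Mod_n(\Gamma_\delta)\to0$ as $n\to\infty$ for all sufficiently small $\delta>0$, then $\ARC(X)\le p$.
\end{thm}

See \cite{Nek26} for a recent version for limit spaces of self-similar groups.

Fix $0<\delta\le\min\{1/(4L),\diam X\}$ and write $M_n=\Mod_n(\Gamma_\delta)$. Let $\Gamma(x,j)$ be the family of curves in the annulus
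\[
R(x,j)=\{y\in X:2^{-j}\le d(x,y)\le2^{1-j}\}
\]
that have diameter at least $2^{-j}$. The next lemma is the usual rescaling step in the proof that modulus is submultiplicative \cite{BK}.

\begin{lem}\label{lem:rescale}
There is a constant $C$ such that $\Mod_n(\Gamma(x,j))\le CM_{n-j}$ whenever $x\in X$, $2^{2-j}\le\delta$ and $n\ge j$.
\end{lem}

\begin{proof}
Let $\phi\colon B(x,2^{2-j})\to X$ multiply distances by $2^{j-2}$, up to the factor $L$. It sends $\Gamma(x,j)$ into $\Gamma_\delta$. Call $B\in\mathcal B_n$ and $B'\in\mathcal B_{n-j}$ \emph{related} if $B$ meets $\phi^{-1}(B')$. By the doubling property, each ball of either cover is related to a bounded number of balls of the other. Let $\rho'$ realize $M_{n-j}$, and let $\rho(B)$ be the sum of $\rho'(B')$ over the balls related to $B$. Then $\rho$ is admissible for $\Gamma(x,j)$ and $\sum\rho^p\le C\sum(\rho')^p$.
\end{proof}

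\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $E=\{x_1,x_2,\dots\}$ be a compact set meeting every curve of $\Gamma_\delta$. Since $p>1$, we can choose positive integers $k_i$ with
\[
C\sum_i k_i^{1-p}\le\frac12 .
\]
Fix $j$ with $2^{2-j}\le\delta$. Around $x_i$, consider the $k_i$ disjoint annuli $R(x_i,j+2t)$, $1\le t\le k_i$, and the inner ball $B(x_i,2^{-j-2k_i})$. Finitely many inner balls cover $E$, say those with $i\in I$. Every $\gamma\in\Gamma_\delta$ enters one of them and also reaches distance $\delta/2$ from its center. So for some $i\in I$, the curve $\gamma$ has a subcurve in $\Gamma(x_i,j+2t)$ for every $t\le k_i$.

Put $s=j+2\max_{i\in I}k_i$. Let $n\ge s$ be so large that no ball of $\mathcal B_n$ meets two of the annuli around the same $x_i$, $i\in I$. Let $\rho_{i,t}$ realize $\Mod_n(\Gamma(x_i,j+2t))$. It vanishes on balls that miss the corresponding annulus, so for fixed $i$ these weights have disjoint supports. Therefore
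\[
\rho=\max_{i\in I,\ t\le k_i}\frac{\rho_{i,t}}{k_i}
\]
is admissible for $\Gamma_\delta$. By Lemma~\ref{lem:rescale},
\[
M_n\le\sum_{i\in I}k_i^{-p}\sum_{t=1}^{k_i}CM_{n-j-2t}\le\frac12\max\{M_{n-1},\dots,M_{n-s}\}.
\]
This holds for all large $n$, with $s$ fixed, so $M_n\to0$. Theorem~\ref{thm:KK} gives $\ARC(X)\le p$ for every $p>1$. Finally, $\ARC(X)\ge1$ because $X$ is connected and is not a point.
\end{proof}

\section{Chains of Fatou components}\label{sec:chains}

We now turn to lower bounds. An \emph{$r$-chain of length $k$} is a sequence of sets $H_0,\dots,H_k\subset\hC$ with $\dist(H_{i-1},H_i)\le r$ for all $i$. For Fatou components $U$ and $U'$, let $d_r(U,U')$ be the least length of an $r$-chain of Fatou components from $U$ to $U'$. It is finite because the Fatou set is dense.

\begin{defn}
The Fatou components $U$ and $U'$ are \emph{far apart} if there are $c,\alpha>0$ such that $d_r(U,U')\ge cr^{-\alpha}$ for all small $r$.
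\end{defn}

\begin{prop}\label{prop:lower}
If two Fatou components are far apart, then $\ARC(J)>1$.
\end{prop}

\begin{proof}
Let $\theta$ be an Ahlfors $q$-regular metric on $J$, quasi-symmetric to the spherical one; necessarily $q\ge1$. We show that any two Fatou components satisfy
\begin{equation}\label{eq:short}
d_{2r}(U,U')=O\big(r^{-2(1-1/q)}\big).
\end{equation}
For a pair that is far apart this gives $1/q\le1-\alpha/2$, which proves the proposition.

Let $Z\subset J$ be a maximal $r$-separated set in the spherical metric, so $\#Z=O(r^{-2})$. For $z\in Z$, let $B_z$ be the open spherical disk of radius $r$ about $z$, and let $t_z=\sup\{\theta(z,y):y\in J\cap B_z\}$. By quasi-symmetry, the $\theta$-ball of radius $t_z/\eta(2)$ about $z$ lies in the spherical disk of radius $r/2$. These $\theta$-balls are thus disjoint, and regularity gives $\sum t_z^q=O(1)$. By H\"older's inequality,
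\[
T:=\sum_{z\in Z}t_z=O\big(r^{-2(1-1/q)}\big).
\]

Fix $\delta>0$ such that no subset of $J$ of $\theta$-diameter at most $4\delta$ separates $U$ from $U'$. Cover $J$ by $\theta$-balls of radius $\delta$ about $y_1,\dots,y_l$. These choices do not depend on $r$. The disk $B_z$ can meet the level set $\{\theta(y_i,\cdot)=s\}$ only if $|s-\theta(y_i,z)|\le t_z$. Averaging over $s$, we find $s_i\in[\delta,2\delta]$ whose level set meets at most $2T/\delta$ of the disks. Let $O$ be the union of the disks that meet one of these $l$ level sets.

Every component of the compact set $J\setminus O$ has $\theta$-diameter at most $4\delta$. A compact subset of the sphere separates two points only if one of its components does \cite[Chapter V]{New}. Hence $U$ and $U'$ lie in one component of $O\cup(\hC\setminus J)$. They are therefore joined by a finite sequence of distinct sets, each a Fatou component or one of the chosen disks, in which consecutive sets intersect. Between any two consecutive disks, insert a Fatou component meeting both. Omitting the disks now leaves a $2r$-chain of length at most $2lT/\delta$. This proves \eqref{eq:short}.
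\end{proof}

\begin{lem}\label{lem:separated}
Let $\mathcal H$ be a family of disjoint non-degenerate continua such that every Fatou component lies in one of them. Suppose that there is $c>0$ with
\begin{equation}\label{eq:relsep}
\dist(H,H')\ge c\min\{\diam H,\diam H'\}\qquad\text{for all distinct }H,H'\in\mathcal H.
\end{equation}
Then Fatou components that lie in different members of $\mathcal H$ are far apart.
\end{lem}

\begin{proof}
Let $U\subset H$ and $U'\subset H'$ with $H\ne H'$. Let $k(r)\le d_r(U,U')$ be the least length of an $r$-chain in $\mathcal H$ from $H$ to $H'$. Consecutive members of a shortest chain are distinct, so one of any two has diameter at most $r/c$. Deleting such a member creates a gap of at most $\kappa r$, where $\kappa=2+1/c$. Delete one from each pair $H_{3i-2},H_{3i-1}$ with $1\le i\le k(r)/3$. No two deleted members are adjacent, so $k(\kappa r)\le k(r)-\lfloor k(r)/3\rfloor$. Hence
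\[
k(r)-2\ge\tfrac32\big(k(\kappa r)-2\big).
\]
If $r<c\diam H$ and $k(r)\le2$, then the middle member, if there is one, has diameter at most $r/c$, and so $\dist(H,H')\le\kappa r$. Thus $k(r_0)\ge3$ for some $r_0>0$. It follows that $k(r)\ge(3/2)^j$ for $r\le\kappa^{-j}r_0$.
\end{proof}

\section{Extensions of invariant graphs and stable sets}\label{sec:extension}

In this section we try to build a connected invariant graph, and describe what is left if the attempt fails.

\subsection{Thin graphs}
A set is \emph{radial} if, together with any point of a Fatou component, it contains the segment of internal ray from the center to that point. Images and preimages of radial sets are radial. A \emph{thin graph} is a radial invariant graph $G\supset P$ such that $G\cap J$ is countable. For example, $P$ is a thin graph.

Let $W$ be the union of the disks $\{|z|\le1/2\}$ in the Fatou components centered at points of $P$. For a thin graph $G$, put
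\[
G_n=f^{-n}(G),\qquad W_n=f^{-n}(W),\qquad Y_n=G_n\cup W_n .
\]
These sets are radial and increase with $n$, and each $G_n$ is thin. The set $W_n$ is a finite union of disjoint closed disks, and the interiors of the $W_n$ exhaust the Fatou set. Each disk of $W_n$ meets $G_n$ in a connected set. So we can reroute a path between its first and last visits to each disk, which gives the following.

\begin{itemize}
\item[(R)] If a path in $Y_n$ joins two points of $G_n$, then they are also joined in $G_n$, within the union of that path and the disks of $W_n$ that it meets.
\end{itemize}

Two points are \emph{$G$-linked} if they lie in the same component of some $Y_n$. This relation is transitive, and it persists when $G$ is enlarged.

\begin{lem}\label{lem:extension}
Let $G$ be a thin graph and let $B$ be an open round disk disjoint from $P$. Let $h$ and $g$ be branches of $f^{-i}$ and $f^{-k}$ on $B$ with $\overline{g(B)}\subset B$, and let $w$ be the fixed point of $g$. Suppose that a path $\beta$ in $B\cap Y_m$ joins a point $z$ to $g(z)$. Then $h(z)$ and $h(w)$ are $H$-linked for some thin graph $H\supset G$.
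\end{lem}

\begin{proof}
The point $w$ is a repelling periodic point, so $x=h(w)$ is a preperiodic point of $J$. The paths $\beta_j=h(g^j(\beta))$ follow one another and converge to $x$. Each lies in some $Y_n$, so all their points are $G$-linked to $h(z)$.

\emph{Step 1: reduction to $\beta\subset G_m$.} Suppose first that $x\in\partial U$ for a Fatou component $U$ that meets some $\beta_j$. The center of $U$ is then $G$-linked to $h(z)$. By (F2), a preperiodic internal ray of $U$ lands at $x$. We obtain $H$ by adding to $G$ the closures of this ray and of its finitely many images.

Suppose now that there is no such $U$. Then the $\beta_j$ cannot all lie in the Fatou set, so $\beta$ contains a point $z_1\in J\cap G_m$. By (F1), for large $j$ all Fatou components meeting $\beta_j\cup\beta_{j+1}$ lie in $h(B)$. By (R), the points $h(g^j(z_1))$ and $h(g^{j+1}(z_1))$ are joined in $h(B)\cap G_n$ for some $n$. We replace $\beta$ by the $f^i$-image of this path and $z$ by $g^j(z_1)$. After increasing $m$, we have $\beta\subset B\cap G_m$.

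It now suffices to find a thin graph $H\supset G$ such that $z$ and $w$ are joined in $B\cap H$. We may assume $w\notin\beta$, since otherwise $H=G_m$ works.

\emph{Step 2: a periodic star.} Let $q$ be the period of $w$. Take a small linearizing disk $B_0\subset B$ about $w$ such that $B_0,\dots,f^{q-1}(B_0)$ are disjoint. Let $g_0$ be the branch of $f^{-q}$ on $B_0$ that fixes $w$; then $g|_{B_0}$ is an iterate of $g_0$. Replacing $\beta$ by an arc in some $g^j(\beta)$ with the same endpoints, and increasing $m$, we may assume that $\beta$ is an arc in $B_0\setminus\{w\}$.

Among the subarcs of $\beta$ whose endpoints have the form $u$ and $g_0^t(u)$ with $t\ge1$, choose a minimal one, $\alpha$. It exists by compactness, because only finitely many $t$ can occur. By minimality, the arcs $\alpha_j=g_0^j(\alpha)$, $j\ge0$, are disjoint, except that $\alpha_j$ and $\alpha_{j+t}$ share an endpoint. Thus
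\[
\Sigma=\{w\}\cup\bigcup_{j\ge0}\alpha_j
\]
consists of $t$ arcs that meet only at $w$. Increase $m$ so that their free ends lie in $G_m$.

\emph{Step 3: attaching the star.} Suppose that infinitely many $\alpha_j$ meet $G_m$. Then $w\in G_m$, and all $\alpha_j$ meet $G_m$ because $f^q(\alpha_{j+1})=\alpha_j$. As $G_m$ is locally connected, a path in $B\cap G_m$ joins $w$ to some $\alpha_{jt}$. So $H=G_n$ works for large $n$.

Otherwise put
\[
H=G_m\cup\Sigma\cup f(\Sigma)\cup\dots\cup f^{q-1}(\Sigma).
\]
This set is invariant, since $f^q(\alpha)\subset G_m$. For large $j$ the arcs $f^s(\alpha_j)$, $0\le s<q$, miss $G_m$, because they map to $\alpha_{j-1}$. So near each point of the cycle of $w$, the set $H$ is $G_m$ together with $t$ arcs that meet $G_m$ and each other at most at that point. Away from the cycle, it is locally a finite union of arcs and points in some $G_n$. Hence $H$ is a graph and $H\cap J$ is countable. Within the Fatou set, an arc of $\Sigma$ runs along internal rays. Followed towards a center, it either reaches that center or stops at its free end, which lies in $G_m$. So $H$ is radial. Finally, $\beta\cup\Sigma$ joins $z$ to $w$ in $B\cap H$.
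\end{proof}

\subsection{Stable sets}

\begin{defn}
A compact set $K\supset W$ is \emph{stable} if it has finitely many components, and each of them meets $P$ and is also a component of $f^{-1}(K)$.
\end{defn}

\begin{prop}\label{prop:stable}
If $f$ is not a crochet map, then there is a disconnected stable set.
\end{prop}

\begin{proof}
Choose a thin graph $G$ that minimizes the number of components of $G_1$ meeting $f^{-1}(P)$. Discarding the components of $G$ that miss $P$ does not change this number. So we may assume that every component of $Y_0$ meets $P$ and every component of $Y_1$ meets $f^{-1}(P)$. Minimality has the following consequence.

\begin{itemize}
\item[(M)] Points in different components of $Y_1$ are not $H$-linked for any thin graph $H\supset G$.
\end{itemize}

Indeed, if they were, then by (R) the thin graph $f^{-n}(H)$ would give a smaller number for large $n$.

\emph{Step 1: construction of $K$.} Each component of $Y_1$ is a finite complex. Give it a geodesic metric of diameter at most one. Let $\mathcal E$ consist of all constant paths in $\hC$ and all $1$-Lipschitz paths $[0,1]\to Y_1\setminus\operatorname{int}W$. This family is compact. If a component of $Y_1$ meets $P$, then each of its points is the end of a member of $\mathcal E$ that starts in $W$.

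A \emph{tail} from a component $C$ of $Y_1$ is a path $\gamma\colon[1,\infty)\to\hC$ such that $\gamma(1)\in C$ and $f^n\circ\gamma|_{[n,n+1]}\in\mathcal E$ for all $n\ge1$, up to translation of the parameter. Then $\gamma([1,n])\subset Y_n$, so every point of $\gamma$ is $G$-linked to $C$. By (F4), there are $A>0$ and $\lambda>1$ such that all tails satisfy
\begin{equation}\label{eq:tail}
\diam f^i\big(\gamma([n,\infty))\big)\le A\lambda^{i-n}\qquad(n\ge1,\ 0\le i\le n).
\end{equation}
In particular, tails converge at a uniform rate. Let $K(C)$ be the set of limits of tails from $C$. It is compact by a diagonal argument. A tail can be stopped at any time and continued as a constant, so $K(C)$ contains $C$ and all tails from $C$, and is connected. Let $K$ be the union of the $K(C)$ with $C\cap P\ne\emptyset$. We claim that
\begin{equation}\label{eq:preimage}
f^{-1}(K)=\bigcup_C K(C),
\end{equation}
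where $C$ runs over all components of $Y_1$.

If $\gamma$ is a tail, then so is $t\mapsto f(\gamma(t+1))$. Its initial point is joined in $Y_1$ to $f(\gamma(1))\in Y_0$, and hence to $P$. This gives one inclusion. Conversely, take a tail that converges to $f(x)$ from a component meeting $P$. Precede it by a member of $\mathcal E$ starting in $W$, and lift the whole path under $f$ so that it converges to $x$. The lift is a tail. This proves \eqref{eq:preimage}.

\emph{Step 2: the sets $K(C)$ are disjoint.} Suppose that tails $\gamma$ and $\gamma'$ from $C\ne C'$ have the same limit $x$. If $x$ is in the Fatou set, then both enter the same disk of some $W_n$, contrary to (M). So $x\in J$.

Fix $0<r<\dist(J,P)/2$ and $m\ge1$ with $A\lambda^{-m}<r/4$. Consider the triples
\[
(x_i,z_i,z_i')=\big(f^i(x),\,f^i(\gamma(i+m)),\,f^i(\gamma'(i+m))\big)\in J\times Y_m\times Y_m .
\]
By compactness, we can choose $i<j$ such that the two triples are as close, and $j-i$ is as large, as we like. Let $B$ be the disk of radius $r$ about $x_j$. On $B$, let $g$ be the branch of $f^{-(j-i)}$ with $g(x_j)=x_i$, and let $h$ be the branch of $f^{-i}$ with $h(x_i)=x$. By (F3) we have $\overline{g(B)}\subset B$. Let $w$ be the fixed point of $g$.

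By \eqref{eq:tail}, the paths $f^j(\gamma([j+m,\infty)))$ and $f^i(\gamma([i+m,\infty)))$ lie in $B$. Uniqueness of lifts gives
\[
g(z_j)=f^i(\gamma(j+m)),\qquad h(z_i)=\gamma(i+m).
\]
Since $Y_m$ is locally connected and $z_i$ is close to $z_j$, a short path in $B\cap Y_m$ joins $z_j$ to $z_i$. Its image under $h$ shows that $h(z_j)$ is $G$-linked to $C$. Following the short path by $f^i(\gamma([i+m,j+m]))$ gives a path in $B\cap Y_{m+j-i}$ from $z_j$ to $g(z_j)$. By Lemma~\ref{lem:extension}, the point $h(w)$ is $H$-linked to $C$ for some thin graph $H\supset G$.

The tail $\gamma'$ gives such a path for the same $B$, $g$ and $h$. Applying Lemma~\ref{lem:extension} again, with $H$ in place of $G$, we link $h(w)$ to $C'$ as well. This contradicts (M).

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:preimage}, the sets $K(C)$ are the components of $f^{-1}(K)$, so $K$ is stable. If $K$ were connected, then $P$ would lie in one component of $Y_1$, and hence in one component of $G_1$ by (R). That component is an invariant graph meeting $J$ in a countable set, so $f$ would be a crochet map by Lemma~\ref{lem:countable}.
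\end{proof}

\section{Trees of stable sets}\label{sec:trees}

This section is devoted to the following statement.

\begin{prop}\label{prop:far}
If there is a disconnected stable set $K$, then two Fatou components are far apart.
\end{prop}

\subsection{Pieces and edges}
Put $K_n=f^{-n}(K)$. The components of $K_n$ are the \emph{closed pieces} of level $n$, and those of $\hC\setminus K_n$ are the \emph{open pieces} of level $n$. There are finitely many closed pieces of level $n$, and by stability they are also closed pieces of level $n+1$. Since $W_n\subset K_n$, the closure of every Fatou component lies in a closed piece of some level. In particular $\partial K_n\subset J$.

An \emph{edge} of level $n$ is a pair $(C,D)$, where $C$ is a closed piece of level $n$ and $D$ is a component of $\hC\setminus C$. The domain $D$ is simply connected and $D\cap K_n$ is compact. So $D\setminus K_n$ contains a \emph{collar}: an annulus bounded by $\partial D$ and by a Jordan curve in $D\setminus K_n$, which we call a \emph{curve} of the edge. We regard the edge as joining $C$ to the open piece that contains the collar. Because Jordan curves separate the sphere, the pieces and edges of level $n$ form a tree $T_n$. An open piece has finitely many edges $(C,D)$, and the corresponding sets $\hC\setminus D$ are its complementary components.

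Edges of level $n$ are also edges of level $n+1$, and contracting the new edges turns $T_{n+1}$ into $T_n$. On open pieces $f$ is an unbranched covering, so collars lift to collars, and $f$ induces a simplicial map $T_{n+1}\to T_n$.

Let $S_n\subset T_n$ be the finite subtree spanned by the components of $K$. Its edges are those whose curves separate $P$. A \emph{node} is a vertex of $S_n$ that is a component of $K$ or has valence at least three in $S_n$. The nodes cut $S_n$ into \emph{segments}. Two edges lie in the same segment exactly when their curves induce the same partition of $P$. The set of partitions that occur increases with $n$, so there is $m$ such that it is constant for $n\ge m$. For these $n$, every segment of $S_n$ contains an edge of level $m$. Contraction therefore identifies all the trees $S_n$, $n\ge m$, with subdivisions of one finite tree $S$, whose vertices and edges are the nodes and segments. We write $\ell_n(e)$ for the number of edges of $S_n$ in the segment $e$. It is non-decreasing in $n$.

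\begin{lem}\label{lem:treemap}
We have $f(S_{n+1})\subset S_n$ for all $n\ge0$. For $n\ge m$, this map induces a self-map $F$ of $S$, independent of $n$, that sends nodes to nodes and segments to non-empty concatenations of segments. Counting with multiplicity,
\begin{equation}\label{eq:length}
\ell_{n+1}(e)=\sum_{e'\in F(e)}\ell_n(e').
\end{equation}
\end{lem}

\begin{proof}
A curve of an edge outside $S_n$ bounds a disk disjoint from $P$. The lifts of this disk are disks disjoint from $P$, so the preimages of the edge lie outside $S_{n+1}$. Thus $f(S_{n+1})\subset S_n$.

Let $v$ be a vertex of $S_{n+1}$ such that $f(v)$ is not a node. Then $v$ is not a component of $K$, so it is not a leaf of $S_{n+1}$. The curves of the two edges of $S_n$ at $f(v)$ bound an annulus disjoint from $P$, and its preimages are annuli. So $v$ has exactly one edge over each of these two edges. Hence $v$ is not a node, and $f$ does not fold $S_{n+1}$ at $v$. It follows that nodes map to nodes, and that the image of a segment can turn back only at nodes.

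The concatenation $F(e)$ can be read off from the edges of level $m$ that the image of $e$ traverses. These are the images of the edges of level $m+1$ in $e$, so $F(e)$ does not depend on $n$. Equation \eqref{eq:length} holds because $f$ is simplicial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:far}}
Throughout, we do not cancel backtracking in the concatenations $F^N(e)$.

\subsection*{Case 1: some segment $e$ occurs at least twice in some $F^N(e)$}
By \eqref{eq:length}, we have $\ell_n(e)\ge2^k$ for $n=m+kN$. Choose Fatou components $U$ and $U'$ centered at points of $P$ on opposite sides of $e$. They are separated by each of at least $2^{k-1}-1$ closed pieces of $S_n$.

Fix a collar for each edge of $S_0$. Let $c>0$ be the distance from their curves to $K$, and let $\Lambda>1$ be a Lipschitz constant of $f$. A path between two closed pieces of $S_n$ crosses an $f^n$-lift of one of these collars, so its length is at least $c\Lambda^{-n}$.

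Take an $r$-chain of Fatou components from $U$ to $U'$ with $r<c\Lambda^{-n}$, and join the closures of consecutive members by paths of length at most $r$. Each separating closed piece meets one of these paths, since it contains every Fatou component whose closure it meets. No path meets two such pieces. Hence
\[
d_r(U,U')\ge2^{k-1}-1\qquad\text{whenever }r<c\Lambda^{-m-kN},
\]
and $U$ and $U'$ are far apart.

\subsection*{Case 2: every segment $e$ occurs at most once in every $F^N(e)$}
We shall find a family of continua to which Lemma~\ref{lem:separated} applies.

\emph{Step 1: the trace formula.} A \emph{germ} at a node is a segment oriented away from that node. The map $F$ acts on germs by taking the first segment of the image. Let $M$ be the number of germs, and put $N=2\cdot M!$ and $\Phi=F^N$. Then $\Phi$ sends every germ to a germ fixed by $\Phi$. If $e$ occurs in $\Phi(e)$, then it occurs in $F^k(e)$ for some $1\le k\le M$, hence in $F^{N/2}(e)$. Composing that occurrence with itself shows that the unique occurrence in $\Phi(e)$ preserves orientation. As $S$ is contractible, the Hopf trace formula reads
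\begin{equation}\label{eq:hopf}
\#\{\text{nodes fixed by }\Phi\}-\#\{\text{segments }e\text{ that occur in }\Phi(e)\}=1 .
\end{equation}

Call a segment $e$ \emph{rigid} if $\Phi(e)=e$. At each fixed node choose a fixed germ, taking one that is not rigid whenever possible. Every chosen segment occurs in its own image, so by \eqref{eq:hopf} some segment $e$ is chosen at both of its ends. Then $\Phi(e)$ begins and ends with $e$, and contains it only once. So $e$ is rigid. By the rule of choice, all fixed germs at both ends of $e$ are rigid.

\emph{Step 2: a domain with fixed boundary.} By \eqref{eq:length}, the length $\ell_n$ of a rigid segment is constant for $n\ge m$. So all its edges have level $m$, and $f^N$ fixes each of them. Choose an edge of $e$, and for $n\ge m$ let $\Omega_n$ be the open piece of level $n$ at this edge. Then
\[
\Omega_{n+1}\subset\Omega_n,\qquad f^N(\Omega_{n+N})=\Omega_n .
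\]
Let $n\ge m+N$. If $\Omega_n$ is an interior vertex of $e$, then its two edges in $S_n$ have level $m$. If it is an end of $e$, then $f^N$ maps each of its edges in $S_n$ into a rigid segment, so these edges have level $m+N$. In both cases the edges of $S_n$ at $\Omega_n$ do not depend on $n$. Call them $(C_i,D_i)$, $1\le i\le s$. We have $s\ge2$, because the leaves of $S_n$ are closed pieces.

Put $\Omega=D_1\cap\dots\cap D_s$. For every $n\ge m+N$, this domain is obtained from $\Omega_n$ by filling in all complementary components that miss $P$. In particular $\Omega\cap P=\emptyset$ and $\partial\Omega\subset J$. Each filled component has a disk neighborhood disjoint from $P$, and its lifts are again such disks. Therefore the component $\Omega^1$ of $f^{-N}(\Omega)$ that contains $\Omega_{n+N}$ is obtained from $\Omega_{n+N}$ by filling in some of the complementary components that miss $P$. We conclude that
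\[
\Omega^1=\Omega\setminus(E_1\cup\dots\cup E_u),
\]
where the $E_l$ are disjoint non-degenerate continua in $\Omega$ that do not separate the sphere, and that $f^N\colon\Omega^1\to\Omega$ is a covering.

\emph{Step 3: the holes.} Put $\Omega^0=\Omega$ and $\Omega^{j+1}=\Omega^1\cap f^{-N}(\Omega^j)$. Each map $f^{jN}\colon\Omega^j\to\Omega$ is a finite covering, and $\Omega^{j+1}$ is obtained from $\Omega^j$ by removing the lifts of the $E_l$. Call these lifts the \emph{holes} of generation $j+1$. The holes of generation $0$ are the $s$ sets $\hC\setminus D_i$. All holes are disjoint.

Choose disjoint Jordan domains in $\Omega$ around the $E_l$. They lift conformally to $\Omega^j$. So a hole of positive generation is separated from all other holes of the same or lower generation by an annulus whose modulus has a uniform positive lower bound. For two continua separated by such an annulus, the classical Teichm\"uller--Loewner estimate \cite[Chapter 8]{Hei} bounds their distance below by a fixed multiple of the smaller diameter. There are finitely many holes of generation $0$, so the family of all holes satisfies \eqref{eq:relsep}.

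The center of a Fatou component $U$ eventually maps into $P$, so it lies outside some $\Omega^j$. Since $\partial\Omega^j\subset J$, all of $U$ lies outside $\Omega^j$, and hence in a single hole. Finally, each of the $s\ge2$ holes of generation $0$ meets $P$, so it contains a Fatou component. By Lemma~\ref{lem:separated}, two Fatou components are far apart. \qed

\section{Conformal dimension of crochet maps}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Suppose that $f$ is a crochet map. By Lemma~\ref{lem:countable}, there is a connected invariant graph $G\supset P$ such that $G\cap J$ is countable. The sets $f^{-n}(G)\cap J$ are countable and compact. By Lemma~\ref{lem:cuts}, they verify the hypothesis of Theorem~\ref{thm:B} for $X=J$. Hence $\ARC(J)=1$.

Suppose that $f$ is not a crochet map. Proposition~\ref{prop:stable} gives a disconnected stable set. By Proposition~\ref{prop:far}, two Fatou components are far apart, and Proposition~\ref{prop:lower} gives $\ARC(J)>1$. \qed

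\subsection{Notes on hyperbolicity}
The upper bound uses hyperbolicity through approximate self-similarity and (F4). The lower bound uses it through (F3), (F4) and the inverse branches on disks about points of $J$ in Section~\ref{sec:extension}. These steps would need changes if $P$ met $J$, and we make no claim in that case.

\end{document}
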